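# Short proofs of Sabot's theorems on symplectic reduction and self-similar lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the two principal results of Sabot's paper on electrical networks and symplectic reductions. The singularities of symplectic reduction are read off from one Schur complement formula. The dichotomy theorem for self-similar lattices follows by counting poles of rational matrix functions of one variable. The second proof applies whenever the symmetry group permutes the cells faithfully, and an example shows that this hypothesis cannot be dropped.

## 1. Known results and what is new

Sabot's paper [S1] is built around two results.

- **Theorem A** describes the singularities of symplectic reduction [S1, §3]. It is the main new result of that paper.
- **Theorem B** is the dichotomy theorem [S1, §4.7]. It is the only statement there labelled as a theorem, and its proof is in the memoir [S2].

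We prove both. The two proofs are independent and use no lemma of [S1] or [S2].

**Previous proofs.** Sabot finds the closure of the graph of reduction using Hermitian decompositions, two successive perturbations, and the extension of an isotropic deformation to a symplectic map. Orders of vanishing require a separate computation. Weinstein [W] states an extension of the closure theorem to compositions of canonical relations, and Li-Bland and Weinstein [LW] use and refine it.

Sabot's treatment of Theorem B decomposes the invariant Lagrangian Grassmannian into Grassmannians of three types and studies the action of renormalization on their cohomology. For a nontrivial symmetry group it also needs a lemma specific to the lattices of [S2]; see [S1, §§4.4, 4.7]. Dang, Grigorchuk and Lyubich [DGL] prove a related criterion for maps of $\mathbb C^2$. I know of no simpler proofs than Sabot's of either theorem.

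**What is new.**

1. Theorem A is deduced from one formula, valid also in charts centred at singular points. The limits in the graph are attained along one explicit curve.
2. Theorem B is proved without classifying the variety, computing its cohomology, or examining how the cells are glued.
3. Theorem B is extended to all structures with a faithful action on the cells, with an explicit rate. Section 5 shows that it fails for general actions.

**Borrowed ideas.** The link between Schur complements and reduction is in Colin de Verdière [C]. The degree used below is the McMillan degree of network theory. The use of symmetry to force localized eigenfunctions goes back to Barlow and Kigami [BK]. The link with a drop in degree, and the argument for Theorem A(d), are Sabot's. The construction of the Green current and its vanishing on the Fatou set are standard [Si].

## 2. Symplectic reduction

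Let $(V,\omega)$ be a complex symplectic space of dimension $2K$. A symplectic basis $(e_i,f_i)$ gives coordinates $(x,\xi)$. For a symmetric matrix $Q$, put
$$L_Q=\{(x,Qx)\},\qquad \operatorname{pl}Q=\bigwedge_i\Big(e_i+\sum_jQ_{ij}f_j\Big).$$
The map $Q\mapsto L_Q$ is a chart of the Lagrangian Grassmannian. Up to sign, the coordinates of the Plücker vector $\operatorname{pl}Q$ are the minors of $Q$, including the empty minor $1$. The *velocity* of a curve $L_{Q(\lambda)}$ with $Q(0)=0$ is $Q'(0)$, viewed as a quadratic form on $L_0$. It does not depend on the chart.

Let $W$ be coisotropic, with symplectic orthogonal $U\subset W$. Let $\pi:W\to\bar V=W/U$ be the projection, and let $\dim\bar V=2p$. For a Lagrangian $L$, set
$$t(L)=\pi(L\cap W),\qquad k(L)=\dim(L\cap U).$$

Sabot's linear lift $R_W:\bigwedge^KV\to\bigwedge^p\bar V$ is defined as follows. Contract with the forms $\omega(u,\cdot)$, for $u$ in a basis of $U$. The result lies in $\bigwedge^pW$; now apply $\bigwedge^p\pi$. Changing the basis of $U$ multiplies $R_W$ by a nonzero constant.

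Throughout, $s$ denotes a local holomorphic choice of nonzero Plücker vector.

**Theorem A.**

(a) *The map $t$ is holomorphic on $\{k=0\}$. The closure of its graph over this set is*
$$\Gamma=\{(L,L'):\ \dim(t(L)\cap L')\ge p-k(L)\}.$$
*In particular, for $p\ge1$ it defines a rational map with indeterminacy set $\{k>0\}$.*

(b) *The map $R_W\circ s$ vanishes at $L$ to order exactly $k(L)$. If $k(L)=0$, its value is a Plücker vector of $t(L)$.*

(c) *Let $L(\lambda)$ be a holomorphic curve whose velocity at $0$ is nondegenerate on $L(0)\cap U$. Then $t(L(\lambda))$ is holomorphic at $0$, and $R_Ws(L(\lambda))$ vanishes there to order exactly $k(L(0))$.*

(d) *Suppose $V$ and $W$ are defined over $\mathbb R$. Let $L(\lambda)$, $\lambda\in\mathbb C$, be a holomorphic curve that is real on $\mathbb R$, with $-i\omega(\bar v,v)$ positive definite on $L(\lambda)$ for $\operatorname{Im}\lambda>0$. Then the hypothesis of (c) holds at every point of the curve.*

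We use a standard normal form. Here $e_I$ stands for the family $(e_i)_{i\in I}$.

**Lemma 1.** *If $L$ is Lagrangian and $U$ is isotropic, there is a symplectic basis, indexed by $I\sqcup J\sqcup H$, with $L=\langle e_I,e_J,e_H\rangle$ and $U=\langle e_I,f_H\rangle$.*

*Proof.* Extend a basis $e_I$ of $L\cap U$ to a basis $e_I,f_H$ of $U$. The forms $\omega(\cdot,f_h)$ vanish on $e_I$. They are independent on $L$, because $L$ is its own orthogonal. So $e_I$ extends to a basis $(e_i)$ of $L$ with $\omega(e_i,f_h)=\delta_{ih}$. Complete this partial symplectic basis. ∎

**The formula.** Fix $L$ and such a basis. Then $L=L_0$, $|I|=k:=k(L)$, and
$$W=\{\xi_I=0,\ x_H=0\},\qquad \pi(x,\xi)=(x_J,\xi_J),\qquad t(L)=\langle e_J\rangle .$$
Write $A=Q_{II}$, $B=Q_{IJ}$, $C=Q_{JJ}$. If $A$ is invertible and $\Sigma=C-B^tA^{-1}B$, then
$$k(L_Q)=0,\qquad t(L_Q)=L_\Sigma,\qquad R_W\operatorname{pl}Q=\pm\det A\cdot\operatorname{pl}\Sigma, \tag{1}$$
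with a sign independent of $Q$.

Indeed, $(x,Qx)$ lies in $W$ exactly when $x_H=0$ and $x_I=-A^{-1}Bx_J$. Its projection is then $(x_J,\Sigma x_J)$. This gives the first two assertions.

For the third, let $v_i$ be the factors of $\operatorname{pl}Q$. Replacing $v_j$, for $j\in J$, by $w_j=v_j-\sum_{i\in I}(A^{-1}B)_{ij}v_i\in W$ does not change their product. Up to sign, we contract with the coordinates $\xi_I,x_H$. These vanish on the $w_j$, and their matrix on $v_I,v_H$ is block triangular with determinant $\det A$. Finally, $\bigwedge_j\pi(w_j)=\operatorname{pl}\Sigma$.

**Proof of Theorem A.** (a) If $k=0$, then $I$ is empty and (1) says that $t$ is the linear map $Q\mapsto C$. The set $\Gamma$ contains the graph. It is closed because
$$k(L)+\dim(t(L)\cap L')=\dim(L\cap\pi^{-1}L')$$
is upper semicontinuous.

Conversely, let $(L,L')\in\Gamma$. Apply Lemma 1 to $t(L)$ and $L'$ inside $\bar V=\langle e_J,f_J\rangle$. We may then assume that $L'=\langle e_{J\setminus J'},f_{J'}\rangle$, where $|J'|\le k$. Replace $f_j$ by $f_j-e_j$ for $j\in J'$. Now $L'=L_Z$, where $Z$ is a diagonal matrix of zeros and at most $k$ ones. So $Z=B_0^tB_0$ for a $k\times p$ matrix $B_0$. Define the symmetric matrix $Q_\varepsilon$ by
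$$A=-\varepsilon^2\mathbf 1,\qquad B=\varepsilon B_0,$$
with the remaining blocks zero. By (1), $k(L_{Q_\varepsilon})=0$ and $t(L_{Q_\varepsilon})=L'$ for all $\varepsilon\ne0$. As $\varepsilon\to0$, we have $L_{Q_\varepsilon}\to L$.

(b) On the dense set where $\det A\neq0$, formula (1) gives
$$t(L_{\lambda Q})=L_{\lambda\Sigma},\qquad R_W\operatorname{pl}(\lambda Q)=\pm\lambda^k\det A\cdot\operatorname{pl}(\lambda\Sigma). \tag{2}$$
Both identities also hold at $\lambda=0$. So the lowest homogeneous part of the polynomial map $R_W\circ\operatorname{pl}$ is $\pm\det A\cdot\bigwedge_{j\in J}e_j$, which has degree $k$.

(c) Write $L(\lambda)=L_{\lambda Q(\lambda)}$. The hypothesis says that $A(0)$ is invertible. Apply (2).

(d) For nonreal $\lambda$, the form $-i\omega(\bar v,v)$ is definite on $L(\lambda)$, by reflection when $\operatorname{Im}\lambda<0$. It vanishes on $U$, so $k=0$. Near a real $\lambda_0$, write $L(\lambda)=L_{Q(\lambda)}$ in a real basis with $Q(\lambda_0)=0$. For real $x\neq0$, the function $x^tQ(\lambda)x$ vanishes at $\lambda_0$ and has positive imaginary part when $\operatorname{Im}\lambda>0$. Its derivative at $\lambda_0$ is therefore positive. So the velocity is positive definite, hence nondegenerate on the real subspace $L(\lambda_0)\cap U$. ∎

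## 3. The dichotomy theorem: setting and statement

We work in the setting of [S1, §§4.1–4.7]. The weighted and continuous variants also studied in [S2] are not considered.

**Lattices.** Let $|F|=K$, $N\ge2$ and $[N]=\{1,\dots,N\}$. A *finite self-similar structure* is a quotient $F_1$ of $[N]\times F$, together with a subset identified with $F$, called the boundary. Gluing $N$ copies of $F_n$ along their boundaries by the same rule gives $F_{n+1}$. Thus $F_n$ is a quotient of $[N]^n\times F$, with boundary $F$.

A finite group $G$, possibly trivial, acts on $[N]$ and on $F$. It respects the gluing and the identification of the boundary, so it acts on each $F_n$. Let $\mathrm{Sym}^G$ be the space of $G$-invariant complex symmetric $F\times F$ matrices.

**Renormalization.** Let $\iota_n:\mathbb C^{F_n}\to\mathbb C^{[N]^n}\otimes\mathbb C^F$ be the pullback of functions. It is real, injective and equivariant. Listing interior vertices first, put
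$$Q_n=\iota_n^t(\mathbf 1\otimes Q)\iota_n=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad \Delta_n(Q)=\det A,\qquad T_nQ=C-B^tA^{-1}B.$$

If $\operatorname{Im}Q$ is positive definite, so is $\operatorname{Im}Q_n$, and hence $\Delta_n(Q)\ne0$. Moreover $\operatorname{Im}T_nQ>0$, since $\bar x^t(T_nQ)x=\bar f^tQ_nf$ for $f=(-A^{-1}Bx,x)$.

Put $T=T_1$. Eliminating first the interiors of the $N$ copies of $F_n$ in $F_{n+1}$ gives $T_{n+1}=T\circ T_n$ and $\Delta_{n+1}=\Delta_n^N\cdot(\Delta_1\circ T_n)$. In particular $T_n=T^n$.

By Schur's determinant formula, the coordinates of $\Delta_n(Q)\operatorname{pl}(T^nQ)$ are, up to sign, the minors of $Q_n$ that use all interior rows and columns. By Cauchy–Binet, a minor of $Q_1$ is a linear combination of products of $N$ minors of $Q$. So there is a homogeneous polynomial map $R$ of degree $N$ with
$$R^n(\operatorname{pl}Q)=\Delta_n(Q)\operatorname{pl}(T^nQ) \tag{3}$$
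for $n=1$, and then for all $n$ by induction. This identity determines $R$ on Lagrangian Plücker vectors, so it is Sabot's map.

Let $X$ be the closure of $\{L_Q:Q\in\mathrm{Sym}^G\}$. It is an irreducible projective variety, on which $R$ induces the rational *renormalization map* $g$.

**Charts of $X$.** For real $Y\in\mathrm{Sym}^G$, consider the symplectic map $\psi_Y(x,\xi)=(\xi,Y\xi-x)$. It sends $L_Q$ to $L_{Y-Q^{-1}}$ for invertible $Q$, so it preserves $X$. It is homotopic to the identity of $X$: shrink $Y$ to $0$, then use the rotations $(x\cos\theta+\xi\sin\theta,\ \xi\cos\theta-x\sin\theta)$. These also send generic invariant graphs to invariant graphs.

The map $Q\mapsto\psi_Y(L_Q)$ identifies $\mathrm{Sym}^G$ with the open set of $L\in X$ transverse to $L_Y$. These charts cover $X$. Indeed, Hermitian orthogonal complementation sends a generic $L_Q$ to $L_{-\bar Q^{-1}}$, so it preserves $X$. Each $L\in X$ is therefore transverse to some point of $X$, and by Zariski density to some $L_Y$ with $Y$ real. In particular, $X$ is smooth.

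**Divisors and currents.** Locally on $X$, write $R^n\circ s=h_n\hat R_n$, where $h_n$ is scalar and $\hat R_n$ vanishes only in codimension at least two. Define
$$D_n=\operatorname{div}h_n,\qquad S_n=dd^c\log\|R^n\circ s\|,\qquad (g^n)^*S_0=dd^c\log\|\hat R_n\|.$$
The Poincaré–Lelong formula and the homogeneity of $R$ give
$$S_n=(g^n)^*S_0+[D_n],\qquad D_{n+1}\ge ND_n. \tag{4}$$

Choose $c$ with $\log\|R(v)\|\le N\log\|v\|+(N-1)c$. The plurisubharmonic functions $N^{-n}(\log\|R^n\|+c)$ then decrease to a limit $u$ on the cone over $X$. One coordinate of $R^n(\operatorname{pl}\mathbf 1)$ is $\pm\det(\iota_n^t\iota_n)$, a nonzero integer, so $u\not\equiv-\infty$. Hence $N^{-n}S_n$ converges to $S=dd^c(u\circ s)$.

**Spectra.** A $G$-invariant electrical network $\rho$ is given by its energy matrix $Q_\rho$. These matrices form a cone with nonempty interior in the real part of $\mathrm{Sym}^G$. A $G$-invariant positive measure $b$ on $F$ is given by a positive definite diagonal matrix $I_b$.

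Let $\nu_n^+$ give each $\lambda$ the mass $\dim\ker(Q_\rho+\lambda I_b)_n$. Define the Dirichlet measure $\nu_n^-$ in the same way from the interior block. Let $\nu_n^{ND}$ count the *Neumann–Dirichlet eigenfunctions*, which are the elements of the full kernel that vanish on the boundary. Extension by zero gives $\nu^{ND}_{n+1}\ge N\nu_n^{ND}$, so $\mu^{ND}=\lim N^{-n}\nu_n^{ND}$ exists. The density of states is $\mu=\lim N^{-n}\nu_n^\pm$.

**Theorem B.** *Assume that $G$ acts faithfully on $[N]$.*

(i) *Suppose $D_{n_0}\ne0$ for some $n_0$. Then $S=\lim N^{-n}[D_n]$, the current $S$ is a countable positive combination of currents of integration on hypersurfaces, and $\mu=\mu^{ND}$ for all invariant $\rho$ and $b$.*

*More precisely, put $q=n_0+N$ and $\varepsilon_n=K(1-N^{-q})^{\lfloor n/q\rfloor}$. Then $\nu_n^\pm-\nu_n^{ND}$ has mass at most $\varepsilon_nN^n$, and $(g^n)^*S_0$ has mass $O(\varepsilon_nN^n)$.*

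(ii) *Suppose $D_n=0$ for all $n$. Then $S$ is the Green current of $g$: we have $S=\lim N^{-n}(g^n)^*S_0$ and $(g^n)^*S=N^nS$. It vanishes on the Fatou set of $g$. Moreover, $\mu^{ND}=0$ for all invariant $(\rho,b)$ outside a countable union of proper algebraic subsets.*

The hypothesis covers both cases asserted in [S1]. One is that of trivial $G$. The other is the class of [S2], where $F\subset[N]$ and the boundary point $x$ is the singleton class $\{(x,x)\}$. There, an element of $G$ that fixes $[N]$ pointwise also fixes $F$ pointwise, so it can be factored out.

## 4. Proof of Theorem B

### 4.1 Positive curves

The degree of a parametrized rational curve in projective space is the degree of the binary forms, without common factor, that define it. For a rational symmetric matrix function $\gamma(\lambda)$, let $\deg\gamma$ be the degree of $[\operatorname{pl}\gamma]$. Linear automorphisms act linearly on Plücker vectors, so $\gamma$, $\gamma^{-1}$ and $Y-\gamma^{-1}$ have the same degree.

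One coordinate of $\operatorname{pl}\gamma$ is $1$. Hence $\deg\gamma$ is the sum, over the points of $\mathbb P^1$, of the largest pole order of a minor. At a simple pole, multilinear expansion of the minors shows that this order is the rank of the residue. (At $\infty$, the residue means the coefficient of $\lambda$.) So if all poles are simple,
$$\deg\gamma=\text{the sum of the ranks of the residues of }\gamma. \tag{5}$$

Call $\gamma$ *positive* if it takes values in $\mathrm{Sym}^G$, has real coefficients, and is finite with $\operatorname{Im}\gamma(\lambda)>0$ for $\operatorname{Im}\lambda>0$. By Section 3, $T\gamma$ is then positive too.

The poles of a positive curve lie on $\mathbb R\cup\{\infty\}$. They are simple: for real $x\ne0$, the function $x^t\gamma x$ preserves the upper half-plane, which is impossible near a multiple pole.

A *module* will mean a real representation of $G$. For a submodule $E\subset\mathbb R^F$, let $\Pi_E$ be the orthogonal projection onto it. Expand a positive curve in partial fractions, and split the nonzero eigenspaces of each residue into orthogonal irreducible submodules. This gives
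$$\gamma(\lambda)=Q+\sum_{j=1}^r\sigma_j(\lambda)\Pi_{E_j}, \tag{6}$$
where each $E_j$ is irreducible and each $\sigma_j$ is a Möbius map $c_j\lambda$ or $c_j/(\lambda-a_j)$.

Let $M(\gamma)=\bigoplus_jE_j$ be the external direct sum. For an irreducible module $\tau$, a superscript $\tau$ denotes the $\tau$-isotypic part of a module or an equivariant map. By (5),
$$\deg\gamma=\dim M(\gamma),\qquad \deg\gamma^\tau=\dim M(\gamma)^\tau.$$

### 4.2 Two lemmas

The first lemma lets us treat the terms of (6) one at a time.

**Lemma 2.** *Let $\Phi(z_1,\dots,z_r)$ be a vector of polynomials. Suppose $[\Phi]$ has degree at most $d_j$ on a generic line parallel to the $j$-th axis. Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be Möbius maps with $\Phi\circ\sigma\not\equiv0$. Then $[\Phi\circ\sigma]$ has degree at most $\sum d_j$.*

*Proof.* Divide $\Phi$ by the greatest common divisor of its entries. Its zero set now has codimension at least two, so a generic line parallel to an axis misses it. Therefore $\deg_{z_j}\Phi\le d_j$. Substitute $\sigma$ and clear denominators. ∎

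For $Q\in\mathrm{Sym}^G$ and a submodule $E\subset\mathbb R^F$, let $\ell_{Q,E}:\mathbb P^1\to X$ be the curve $z\mapsto L_{Q+z\Pi_E}$. It has degree $\dim E$. It depends continuously on $(Q,E)$, since
$$\ell_{Q,E}([z:w])=\{(x+wy,\ Q(x+wy)+zy):\ x\in E_{\mathbb C}^\perp,\ y\in E_{\mathbb C}\}.$$

**Lemma 3.** *For every effective divisor $D\neq0$ on $X$, there is an irreducible module $\tau$ such that $D$ meets every curve $\ell_{Q,E}$ with $E\cong\tau$.*

*Proof.* In some chart $\psi_Y$, the divisor is defined by a nonconstant polynomial $h$. By the spectral theorem, the projections onto irreducible submodules span $\mathrm{Sym}^G$. So $h(Q'+z\Pi_{E'})$ is nonconstant in $z$ for some $Q'$ and some irreducible $E'$. The curve $\psi_Y\circ\ell_{Q',E'}$ meets $D$ without lying in it, so its intersection number with $D$ is positive.

Take $\tau=E'$, and let $\varphi:E'\to E$ be an isomorphism. If $E\ne E'$, then $E\cap E'=0$, and the submodules $((1-\theta)\mathbf 1+\theta\varphi)E'$, $0\le\theta\le1$, join $E'$ to $E$. Also, $Q'$ can be joined to $Q$, and $\psi_Y$ to the identity. Thus $\ell_{Q,E}$ is homotopic to $\psi_Y\circ\ell_{Q',E'}$. It has the same positive intersection number with $D$, so it meets $D$. ∎

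### 4.3 The drop in degree

Let $P_m=\mathbb R^{[N]^m}$ be the permutation module of the cells of $F_m$. Write $[M:\tau]$ for the multiplicity of $\tau$ in $M$.

**Proposition 4.** *Let $\gamma$ be a positive curve.*

(a) *The module $M(T^m\gamma)$ embeds in $P_m\otimes M(\gamma)$.*

(b) *If $D_m\ne0$ and $\tau$ is given by Lemma 3 for $D_m$, then $\deg T^m\gamma\le N^m\dim M(\gamma)-[M(\gamma):\tau]$.*

*Proof.* With the notation of (6), put $Q(z)=Q+\sum_jz_j\Pi_{E_j}$. We apply Lemma 2 twice. In both cases $\Phi\circ\sigma\not\equiv0$, because $\Delta_m(\gamma(i))\ne0$.

(a) Fix any irreducible $\tau$. The blocks of $Q(z)_m$ are equivariant, so $(T^mQ(z))^\tau$ is a Schur complement of
$$Q(z)_m^\tau=Q_m^\tau+\sum_jz_j(\Pi_{E_j})_m^\tau.$$
Multiply its Plücker vector by the determinant of the interior block. We obtain a vector $\Phi(z)$ of minors of $Q(z)_m^\tau$.

The degree of $\Phi$ in $z_j$ is at most the rank of $(\Pi_{E_j})_m^\tau$. This rank is at most $\dim(P_m\otimes E_j)^\tau$, because $(\Pi_{E_j})_m=\iota_m^t(\mathbf 1\otimes\Pi_{E_j})\iota_m$ factors equivariantly through $P_m\otimes E_j$. Lemma 2 gives
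$$\dim M(T^m\gamma)^\tau\le\dim(P_m\otimes M(\gamma))^\tau.$$
Since this holds for every $\tau$, (a) follows.

(b) Take $\Phi(z)=R^m(\operatorname{pl}Q(z))$. A line parallel to the $j$-th axis parametrizes a curve $\ell_{Q',E_j}$. Along it, $[\Phi]$ is given by binary forms of degree $N^m\dim E_j$. If $E_j\cong\tau$, this curve meets $D_m$. The forms then have a common zero, so the degree drops by at least one. Apply Lemma 2. ∎

### 4.4 Proof of (i)

Take $\tau$ from Lemma 3 for $D_{n_0}$, and set $\Lambda(M)=N^{n_0}\dim M-[M:\tau]$. This function is additive and nonnegative, so it is monotone under inclusion of modules.

By faithfulness, the word $(1,2,\dots,N)\in[N]^N$ has trivial stabilizer. So $P_N$ contains the regular module $\mathbb R[G]$. Since $\mathbb R[G]\otimes M\cong\mathbb R[G]^{\dim M}$, we get $[P_N\otimes M:\tau]\ge\dim M$ for every $M$. For a positive curve $\gamma$, Proposition 4 now yields
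$$\deg T^{q}\gamma\ \le\ \Lambda\big(M(T^N\gamma)\big)\ \le\ \Lambda\big(P_N\otimes M(\gamma)\big)\ \le\ (N^{q}-1)\deg\gamma.$$
Iterate this inequality, using $\deg T\gamma\le N\deg\gamma$ from Proposition 4(a) for the remaining steps. We obtain
$$\deg T^n\gamma\le\varepsilon_nN^n\quad\text{for every positive curve of degree }K. \tag{7}$$

**The measures.** Take $\gamma=Q_\rho+\lambda I_b$. Let $(f_j)$ be a real eigenbasis on $F_n$, orthonormal for $(I_b)_n$, with eigenvalues $\lambda_j$. Let $y_j$ be the restriction of $f_j$ to the boundary. The inverse of a Schur complement is the corresponding block of the inverse matrix, so
$$(T^n\gamma(\lambda))^{-1}=\sum_j\frac{y_jy_j^t}{\lambda-\lambda_j}.$$
The rank of the residue at $a$ is the dimension of the space of boundary values of the $a$-eigenspace. This is $\nu_n^+(\{a\})-\nu_n^{ND}(\{a\})$.

By (5) and (7), the mass of $\nu_n^+-\nu_n^{ND}$ is $\deg T^n\gamma\le\varepsilon_nN^n$. The same bound holds for $\nu_n^-$, since it dominates $\nu_n^{ND}$ and has smaller mass than $\nu_n^+$. Hence $\mu$ exists and equals $\mu^{ND}$.

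**The currents.** In a chart $\psi_Y$, take $s(Q)=(\bigwedge^K\psi_Y)\operatorname{pl}Q$. Then $\hat R_n$ can be taken to be a vector of polynomials on $\mathrm{Sym}^G$ without common factor. Let $d$ be its degree.

Choose a real positive definite $Q'\in\mathrm{Sym}^G$ at which the top homogeneous part of $\hat R_n$ is nonzero. The zero set of $\hat R_n$ has codimension at least two, so the line $Q+\mathbb CQ'$ misses it for some real $Q$. The curve $[\hat R_n(Q+\lambda Q')]$ then has degree exactly $d$.

By (3), this curve is $[\operatorname{pl}T^n\gamma]$ for $\gamma=Y-(Q+\lambda Q')^{-1}$, which is positive of degree $K$. So $d\le\varepsilon_nN^n$ by (7).

By homogenization, $dd^c\log\|\hat R_n\|$ extends to a positive closed current of mass $d$ on the projective completion of $\mathrm{Sym}^G$. Finitely many compact subsets of charts cover $X$, so $(g^n)^*S_0$ has mass $O(\varepsilon_nN^n)$. Now (4) gives
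$$S=\lim_nN^{-n}[D_n]=\sum_{n\ge0}N^{-n-1}[D_{n+1}-ND_n],$$
and each divisor in the sum is effective. ∎

### 4.5 Proof of (ii)

Here we may take $\hat R_n=R^n\circ s$. So $S=\lim N^{-n}(g^n)^*S_0$, and the identity $u\circ R^n=N^nu$ gives $(g^n)^*S=N^nS$.

On the Fatou set, the maps $g^n$ are holomorphic and locally equicontinuous. By Cauchy's estimates, the forms $(g^n)^*S_0$ are locally bounded there, uniformly in $n$. Dividing by $N^n$ shows that $S$ vanishes on that set.

Suppose there is a nonzero Neumann–Dirichlet eigenfunction on $F_n$ with eigenvalue $\lambda$. Then the interior columns of $(Q_\rho+\lambda I_b)_n$ are linearly dependent, so every minor using all of them vanishes. By (3), $Q_\rho+\lambda I_b$ lies in the zero set $Z_n\subset\mathrm{Sym}^G$ of $R^n\circ\operatorname{pl}$. Thus $(Q_\rho,b)$ lies in the image of
$$(Q,\lambda,b)\mapsto(Q-\lambda I_b,\ b),\qquad Q\in Z_n.$$
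Since $D_n=0$, the set $Z_n$ has codimension at least two. The image therefore lies in a proper algebraic subset. The admissible pairs $(Q_\rho,b)$ are Zariski dense, so this subset is proper among them too. Outside these countably many subsets, every $\nu_n^{ND}$ is zero, and so is $\mu^{ND}$. ∎

## 5. Faithfulness cannot be dropped

Take $N=2$ and $F=\{0,1,c,c'\}$. Glue vertex $1$ of the first cell to vertex $0$ of the second. Glue the two copies of $c$ together, and likewise those of $c'$. The boundary consists of the two free ends together with $c$ and $c'$. Let $G=\mathbb Z/2$ exchange $c$ and $c'$ and act trivially on the cells.

The lattice $F_n$ is a path with $2^n$ edges, plus the vertices $c$ and $c'$. Suppose the conductance between $0$ and $1$ is positive. A Neumann–Dirichlet eigenfunction vanishes at $c$, at $c'$ and at the ends of the path. The eigenvalue equation then forces it to vanish at each successive vertex. So $\mu^{ND}=0$. But the spectra are uniformly bounded and $|F_n|=2^n+3$, so $\mu$ has mass $1$.

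Nevertheless $D_1\ne0$. For $E=\mathbb R(e_c-e_{c'})$, formula (3) gives
$$R(\operatorname{pl}(Q+z\Pi_E))=\Delta_1(Q)\operatorname{pl}(TQ+2z\Pi_E).$$
This has degree at most $1$ in $z$, whereas $R$ is given along $\ell_{Q,E}$ by binary forms of degree $2$. So $R$ vanishes over every point $\ell_{Q,E}(\infty)$. These points are parametrized injectively by $\mathrm{Sym}^G/\mathbb C\Pi_E$, so their closure is a hypersurface of $X$. Thus Theorem B(i) fails for this action.
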